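\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oF}{\overline{\F}}
\newcommand{\oH}{\overline{H}}
\newcommand{\hZ}{\hat{\Z}}
\newcommand{\hPi}{\hat{\Pi}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\uLoc}{\mathbf{Loc}}
\newcommand{\uM}{\mathbf{M}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eh}{\mathfrak{h}}
\newcommand{\silo}{\stackrel{\sim}{\longrightarrow}}

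\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{rem}{\medskip\noindent{\bf Remark}}{\medskip}
\newenvironment{proof}{\noindent{\bf Proof}}{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Motivic Galois groups of function fields\\ as fundamental groups of compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In \cite{D} Deninger attaches to a pointed connected topological space $(X,x)$ and a field $K$ an affine group scheme $\pi_K(X,x)$. Its representations are the local systems of finite dimensional $K$-vector spaces on $X$, and its group of components is the \'etale fundamental group $\pi_1^{\et}(X,x)$ of \cite{KS}. Kucharczyk and Scholze had realised the absolute Galois group of every field $F\supset\Q(\mu_\infty)$ as the \'etale fundamental group of a compact space $X_F$, and $\pi_K$ was introduced in the hope of doing the same for motivic Galois groups. The spaces $X_F$ do not achieve this: Deninger and Wibmer \cite{DW} found that the identity component of $\pi_K(X_F,x)$ is commutative.

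In the present paper we carry out this programme for pure motives in characteristic $p$, where Drinfeld \cite{Dr} has defined a motivic Galois group unconditionally. The analogues of $\Q(\mu_\infty)$ are the function fields in one variable over $\oF_p$. Let $Y$ be the spectrum of such a field, or a smooth connected affine curve over $\oF_p$. For $\ell\neq p$ let $\uM_\ell(Y)$ be the category of lisse $\Q_\ell$-sheaves on $Y$ which are direct summands of semisimple sheaves coming from a model over a finite field. By the theorems of Deligne and L.~Lafforgue these are the semisimple sheaves which are generically of geometric origin. Over $\oQ_\ell$ the Tannakian dual of $\uM_\ell(Y)$ comes from a group $\hPi^g$ over $\oQ$ which does not depend on $\ell$. This is the geometric part of the motivic Galois group, obtained by disregarding the constant motives.

Fix an auxiliary prime $p'\neq p$. Our main result, Theorem \ref{t51}, gives a compact connected metrisable space $X$ of dimension at most two such that
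\begin{equation}\label{eq:1}
\pi_1^{\et}(X,x)=\pi_1^{\et}(Y)\quad\text{and}\quad H^i(X,A)=H^i_{\et}(Y,A)
\end{equation}
for all finite local systems $A$, and such that
\begin{equation}\label{eq:2}
\pi_{\C}(X,x)\cong\hPi^g\otimes\C\;.
\end{equation}
Thus every motivic sheaf gives a complex local system on $X$, and there are no others. The two statements are tied together by completion. Give $\Q_\ell$ the discrete topology. For $\ell\neq p,p'$ every local system of $\Q_\ell$-vector spaces on $X$ contains a lattice. The reductions of the lattice are finite coverings of $X$, hence of $Y$, and they define a lisse sheaf. This procedure is an equivalence of $\otimes$-categories
\begin{equation}\label{eq:3}
\uLoc_{\Q_\ell}(X)\silo\uM_\ell(Y)\;.
\end{equation}
Moreover the companions of a sheaf at these primes are the completions of a single local system of $\overline{\Z}[1/pp']$-modules. No condition on the ramification is imposed.

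A weaker statement holds without roots of unity and in all dimensions. Let $Y_0$ be a smooth connected variety over $\F_p$, or the spectrum of a finitely generated field of characteristic $p$, and let $\hPi^{\mot}$ be its full motivic Galois group. In Theorem \ref{t52} we find a compact space with $\pi_1^{\et}(X,x)=\pi_1^{\et}(Y_0)$ and a surjection
\begin{equation}\label{eq:4}
\pi_{\oQ}(X,x)\twoheadrightarrow\hPi^{\mot}
\end{equation}
under which completion becomes the $\ell$-adic realisation, for every $\ell\neq p$. In section \ref{sec:6} we show that \eqref{eq:4} can never be an isomorphism, and that \eqref{eq:2} cannot be extended to mixed motives. We also show that the analogue of Theorem \ref{t52} for number fields is false, already for the Tate motive at two primes.

Section \ref{sec:2} recalls Drinfeld's group. In section \ref{sec:3} we descend it to $\Q$ in such a way that all components have rational points and the $\ell$-adic representations form one adelic representation. For a single compatible system with connected monodromy, independence of $\ell$ is due to Chin \cite{C}, and a common form over the coefficient field was constructed by Hui \cite{H}. Our use of buildings is in the tradition of Larsen \cite{La}. Here the components are essential, since they make up the Galois group. In section \ref{sec:4} the rational points which approximate the adelic representation are assembled into a projective system of $S$-arithmetic groups. Margulis superrigidity determines their representations, as in \cite{BLMM}. For most of these groups we do not need the congruence subgroup property: the unwanted finite coverings are removed by using that $\pi_1^{\et}(Y)$ is projective. The two main theorems follow in section \ref{sec:5}.

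Unlike $X_F$, our spaces are built from the sheaves they realise and depend on choices. We make no claim of functoriality, and we prove no existence result in characteristic zero.

\section{The motivic Galois group in characteristic $p$}\label{sec:2}
Semisimple groups are not assumed to be connected, and pro-finite groups are viewed as group schemes. For a pro-reductive group $G$ we write $[G]$ for the affine quotient of $G$ under conjugation by $G^0$. We set $\Gamma=\Gal(\oQ/\Q)$. Until section \ref{sec:6}, $\ell$ denotes a prime different from $p$ and $\iota$ an embedding $\oQ\to\oQ_\ell$.

Let $Y_0$ be a smooth connected variety over $\F_p$, let $\Pi=\pi_1^{\et}(Y_0)$ and let $\deg:\Pi\to\hZ$ be the natural map. The positive powers of the Frobenius elements form a dense subset $\Pi_{\Fr}$ of $\Pi$. Let $\hPi_\ell$ be the projective limit of all semisimple groups over $\Q_\ell$ which are equipped with a continuous homomorphism from $\Pi$ with Zariski dense image. We use the following facts.

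\medskip
{\bf (A)} There are a pro-semisimple group $\hPi$ over $\oQ$ with $\pi_0(\hPi)=\Pi$ and points $[\varphi]\in[\hPi](\oQ)$ over the elements $\varphi\in\Pi_{\Fr}$, with the following properties. For every $\iota$ there is an isomorphism $\hPi_\ell\otimes\oQ_\ell\cong\hPi\otimes_\iota\oQ_\ell$ which sends the class of $\varphi$ to $\iota[\varphi]$. An automorphism of $\hPi$ fixing all $[\varphi]$ is conjugation by an element of $\hPi^0$. For every $\tau\in\Gamma$ there is a $\tau$-semilinear automorphism of $\hPi$ fixing all $[\varphi]$. See \cite{Dr}, Theorem 1.4.1 and the discussion following it.

A representation $V$ of $\hPi$ therefore gives $\oQ_\ell$-representations $V_\iota$ of $\Pi$. They are {\it companions}: the trace of $\varphi$ on $V_\iota$ is the image under $\iota$ of an algebraic number which does not depend on $\iota$.

\medskip
{\bf (B)} The group $\hPi^0$ is a product of simply connected almost simple groups, \cite{Dr}, \S\,3.

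\medskip
{\bf (C)} The Frobenius traces of a representation of $\hPi$ lie in a number field, and all complex absolute values of the Frobenius eigenvalues are $1$, \cite{L}, VII.6, VII.7 and \cite{De2}. By Deligne's finiteness theorem \cite{EK} there are only countably many representations up to isomorphism.

\medskip
{\bf (D)} If $V$ is irreducible, then for almost all $\ell$ the reductions of all $V_\iota$ are irreducible, \cite{Dr}, Proposition E.10.1 and \cite{BGP}.

\medskip
Let $D$ be the diagonalisable group whose characters are the $p$-Weil numbers. These are the algebraic numbers which are units away from $p$ and have all complex absolute values equal to $p^{w/2}$ for an integer $w$. We have $\pi_0(D)=\hZ$. Drinfeld's motivic Galois group and its geometric part are
\[
\hPi^{\mot}=\hPi\times_{\hZ}D\quad\text{and}\quad\hPi^g=\ker(\hPi^{\mot}\to D)=\ker(\hPi\to\hZ)\;.
\]
The realisation of a $p$-Weil number $\alpha$ is the character $\iota(\alpha)^{\deg}$ of $\Pi$, and this defines $V_\iota$ for all representations of $\hPi^{\mot}$. Let $\Pi^g$ and $\hPi^g_\ell$ be the kernels of $\deg$ on $\Pi$ and $\hPi_\ell$. Then $\Pi^g=\pi_1^{\et}(Y)$ for a connected component $Y$ of $Y_0\otimes\oF_p$.

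\begin{prop}\label{t21}
Restriction to $\Pi^g$ is an equivalence between the representations of $\hPi^g_\ell$ and $\uM_\ell(Y)$.
\end{prop}

\begin{proof}
In an algebraic quotient of $\hPi_\ell$ the closure of $\Pi^g$ is normal with commutative quotient, so it contains the identity component. Hence $\Pi^g$ is Zariski dense in $\hPi^g_\ell$ and restriction is fully faithful. Every representation of $\hPi^g_\ell$ is a direct summand of a representation of $\hPi_\ell$. Conversely, an irreducible $\oQ_\ell$-representation of $\Pi$ has semisimple monodromy group after a twist by a character of $\hZ$, \cite{De1}, 1.3.4 and 1.3.12, and the twist is invisible on $\Pi^g$. Sheaves on other models of $Y$ are covered by inducing from an open subgroup of $\Pi$.
\end{proof}

Let $Y_0'\subset Y_0$ be a dense open subset, with groups $\Pi'$ and $\hPi'$. If one realisation of a representation of $\hPi'$ extends to $Y_0$, then all of them do, by {\bf (A)} for $Y_0$ and the \v{C}ebotarev theorem. Hence $\hPi$ is a quotient of $\hPi'$. By {\bf (B)}, its identity component is the product of a set of factors of $\hPi'^0$, and this set is stable under $\Pi'$ and $\Gamma$. For the generic point of a variety, we define all the groups above as projective limits over the dense open subsets, and $\uM_\ell$ as the corresponding inductive limit.

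Finally we define completions. Let $(X,x)$ be a pointed compact connected Hausdorff space and $K$ a finite extension of $\Q_\ell$, with the discrete topology. We call $\Eh\in\uLoc_K(X)$ {\it integral} if it contains a local system $\Eh^0$ of $\Oh_K$-lattices. The sheaves $\Eh^0/\ell^m$ are then finite coverings of $X$, so $\pi_1^{\et}(X,x)$ acts on
\[
\Eh_x=K\otimes\varprojlim_m\Eh^0_x/\ell^m\;,
\]
continuously for the $\ell$-adic topology. This representation is the {\it completion} of $\Eh$. It does not depend on $\Eh^0$, because two lattices on a connected space are commensurable. A local system of $\oQ$-vector spaces is defined over a number field by \cite{D}, Proposition 2.7, so we can speak of its integrality and its completion along $\iota$.

\section{Rational structures on $\hPi$}\label{sec:3}
For now $Y_0$ is a variety. The groups $\Pi$ and $\Gamma$ act on the set of almost simple factors of $\hPi^0$, and the actions commute. We call the orbits of $\Pi\times\Gamma$ {\it blocks}. By {\bf (C)} there are only countably many blocks. They are finite, since a representation is non-trivial on only finitely many factors and has only finitely many Galois conjugates.

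Fix a block $\beta$. Choose a representation $V$ of $\hPi$ which is faithful on the product of the factors in $\beta$ and trivial on all other factors. After adding its Galois conjugates we may assume that its Frobenius traces are rational. Let $G_\beta$ be the image of $\hPi$ in $\GL(V)$ and set $Q=Q_\beta=\pi_0(G_\beta)$. The semilinear automorphisms in {\bf (A)} descend to $G_\beta$. Comparing identity components and groups of components we see that
\begin{equation}\label{eq:5}
\hPi\ \text{ is the fibre product over $\Pi$ of the groups }\ G_\beta\times_{Q_\beta}\Pi\;.
\end{equation}

Let $k$ be a field of characteristic zero. By a {\it $k$-form} we mean an algebraic group $G$ over $k$ with constant group of components $Q$, together with points $[\varphi]\in[G](k)$, such that these data become isomorphic over $\overline{k}$ to $G_\beta$ with its points $[\varphi]$. By {\bf (A)} the choice of the embedding $\oQ\to\overline{k}$ does not matter. Isomorphisms of forms have to respect the points $[\varphi]$. For a form $G$ we write $H=G^0$, we write $Z$ for the centre of $H$, and we set $\oH=H/Z^Q$. This is the group of automorphisms of $G$ induced by $H$.

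The character of $V_\iota$ has values in $\Q_\ell$ and does not depend on $\iota$. Hence $V_\iota$ defines a quotient $G_\ell$ of $\hPi_\ell$ over $\Q_\ell$, with a homomorphism $\rho_\ell:\Pi\to G_\ell(\Q_\ell)$. By {\bf (A)} it is a $\Q_\ell$-form, and the analogue of \eqref{eq:5} holds for $\hPi_\ell$.

\begin{prop}\label{t31}
a) The automorphism group of a $k$-form $G$ is $\oH$. Hence the $k$-forms are the twists of $G$ by the classes in $H^1(k,\oH)$.\\
b) There is a form over a number field.
\end{prop}

\begin{proof}
a) The group $O$ of all automorphisms of the algebraic group $G_\beta$, modulo those induced by $G^0_\beta$, is finite and does not change under extension of the algebraically closed ground field. So we may argue over $\oQ$. We have $\hPi=G_\beta\times_Q(\hPi/G^0_\beta)$, and $[\hPi]$ decomposes accordingly. An automorphism of $G_\beta$ fixing all $[\varphi]$ is the identity on $Q$. Together with the identity of the second factor it gives an automorphism of $\hPi$ fixing all $[\varphi]$, and we can apply {\bf (A)}.\\
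b) By a) there are $\varphi_1,\ldots,\varphi_r$ such that no non-trivial element of $O$ fixes all $[\varphi_j]$. Choose a model of $G_\beta$ over a number field $E$ with constant group of components, for which the $[\varphi_j]$ are $E$-rational. For $\tau\in\Gal(\oQ/E)$, the semilinear automorphism given by the model differs from one given by {\bf (A)} by an automorphism which fixes the $[\varphi_j]$. This automorphism is induced by $G_\beta^0$. Hence all $[\varphi]$ are $E$-rational.
\end{proof}

\begin{prop}\label{t32}
a) There is an $\R$-form $G_\infty$ with a real point in every component, such that $G^0_\infty$ is a product of quasi-split absolutely almost simple groups.\\
b) There is a $\Q$-form.
\end{prop}

\begin{proof}
a) Embed $\oQ$ in $\C$. A maximal compact subgroup $U$ of $G_\beta(\C)$ meets every component, and it is the group of real points of a real model $G_c$. Each $[\varphi]$ is represented by a semisimple element $g$, whose eigenvalues on $V$ have absolute value $1$ by {\bf (C)}. Hence $g$ can be conjugated into $U$. Since $G_\beta(\C)=U\cdot G^0_\beta(\C)$, this can be done within $G^0_\beta(\C)$. So $[\varphi]$ is a real point, and $G_c$ is an $\R$-form.

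Let $T$ be the complexification of a maximal torus of $U^0$, choose a Borel subgroup $B\supset T$, and let $\mu$ be the sum of the positive coroots. Set $t=\mu(i)\in U^0$. Every component of $U$ contains an element which normalises $T$ and $B$, and these elements commute with $\mu$. Therefore $t\bar t=\mu(-1)$, which lies in $Z$, lies even in $Z^Q$. Thus $t$ is a cocycle with values in $\oH$. Let $G_\infty$ be the corresponding twist of $G_c$. The elements just mentioned are real points of $G_\infty$. Conjugation by $t$ is a Cartan involution of $G^0_\infty$ which preserves every factor and acts by $-1$ on every simple root space. Hence every factor is defined over $\R$ and quasi-split.\\
b) By {\bf (A)} and Proposition \ref{t31}, the semilinear automorphisms of $G_\beta$ which fix all $[\varphi]$ form an extension
\[
1\longrightarrow\oH(\oQ)\longrightarrow\mathsf{E}\longrightarrow\Gamma\longrightarrow1\;,
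\]
and over an open subgroup of $\Gamma$ it is split by a model over a number field. So it defines a class in the non-abelian $H^2$ of $\Q$ with a connected semisimple kernel. Such a class is neutral if it is neutral over $\R$, \cite{Bo}, \S\,6, and here this holds by a). A continuous splitting of $\mathsf{E}$ is a descent datum for a $\Q$-form.
\end{proof}

\begin{prop}\label{t33}
Let $G$ be a $\Q$-form and $\Gh$ a model of $G$ over some $\Z[1/N]$. For almost all $\ell$ there is an isomorphism of $\Q_\ell$-forms $G_\ell\to G\otimes\Q_\ell$ which maps $\rho_\ell(\Pi)$ into $\Gh(\Z_\ell)$.
\end{prop}

\begin{proof}
After enlarging $N$ we may assume that $\Hh=\Gh^0$ is a semisimple group scheme, that $\overline{\Hh}=\Hh/Z^Q$ acts on $\Gh$, and that the map $\Gh\to\Aut(\Hh)\times Q$ is finite \'etale. Let $\Pi_1$ be the kernel of $\Pi\to Q$. The Lie algebra of each factor in $\beta$ gives a family of irreducible companions on the covering of $Y_0$ with group $Q$. By {\bf (D)} for this covering, they all have irreducible reduction if $\ell$ is large. Fix such an $\ell$, prime to $N$.

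The group $H_\ell=G^0_\ell$ is an inner form of the unramified group $H\otimes\Q_\ell$, so both split over a finite unramified extension $k$ of $\Q_\ell$. For buildings we refer to \cite{T}. The compact group $\rho_\ell(\Pi_1)$ fixes a point $y$ in the building of $H_\ell$ over $k$. In each simple factor $\eh$ of the Lie algebra it then preserves the Moy--Prasad lattices
\[
\eh_{y,0}\supsetneq\eh_{y,0+}\supseteq\ell\,\eh_{y,0}\;.
\]
By irreducibility we have $\eh_{y,0+}=\ell\,\eh_{y,0}$. This means that all roots take integral values at $y$, so $y$ is a hyperspecial vertex. The fixed point set of $\rho_\ell(\Pi_1)$ is convex and consists of vertices, hence it is $\{y\}$. It follows that $y$ is also fixed by $\rho_\ell(\Pi)$ and by $\Gal(k/\Q_\ell)$. All this remains true after an unramified extension of $k$.

Let $o$ be the hyperspecial vertex defined by $\Hh$. Its stabilisers in $\Aut(H)(k)$ and in $\oH(k)$ are the groups of $\Oh_k$-points. Choose an isomorphism of forms $\psi:G_\ell\to G$ over $\oQ_\ell$. We are free to compose it with conjugation by an element of $H(\oQ_\ell)$. Both identity components are split over $k$, and $H^{\ad}(k)$ permutes the hyperspecial vertices transitively. So we can arrange that the restriction of $\psi$ to $H_\ell$ is defined over $k$ and maps $y$ to $o$. Then the image of $\psi\rho_\ell(\Pi)$ in $\Aut(\Hh)\times Q$ consists of $\Oh_k$-points. Since $\Gh$ is finite \'etale over this group, we obtain
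\[
\psi\rho_\ell(\Pi)\subset\Gh(\Oh_k)
\]
after a finite unramified extension of $k$. As $\rho_\ell(\Pi)$ is Zariski dense, $\psi$ is now defined over $k$. The cocycle $\sigma\mapsto\psi\circ{}^\sigma\psi^{-1}$ of $\Gal(k/\Q_\ell)$ fixes $o$, so it has values in $\overline{\Hh}(\Oh_k)$. By Lang's theorem and Hensel's lemma it is a coboundary in this group. Changing $\psi$ by an element of $\overline{\Hh}(\Oh_k)$ we may therefore assume that it is defined over $\Q_\ell$. Then $\psi\rho_\ell(\Pi)$ lies in $\Gh(\Oh_k)\cap G(\Q_\ell)=\Gh(\Z_\ell)$.
\end{proof}

We now fix a name for the structure at which we are aiming. Let $P$ be a pro-finite group, $S$ a finite set of primes containing $p$, and $\A^S$ the ring of finite adeles without the components in $S$. A {\it tower} for $(P,S)$ consists of algebraic groups $G_n$ over $\Q$ for $n\ge1$, surjections $G_{n+1}\to G_n$, and compatible continuous homomorphisms $\rho_n:P\to G_n(\A^S)$, subject to the following conditions.

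\medskip\noindent
(T1) The group $H_n=G_n^0$ is semisimple and simply connected, and every component of $G_n$ has a rational point.\\
(T2) The map $P\to Q_n=\pi_0(G_n)$ induced by the $\ell$-component of $\rho_n$ is surjective and independent of $\ell$, and $P=\varprojlim Q_n$.\\
(T3) Every $\Q$-simple factor of $H_n$ is isotropic over $\R$.

\medskip
The tower has {\it higher rank} if for every $\Q$-simple factor of $H_n$ the sum of the ranks over $\Q_v$ for $v\in S\cup\{\infty\}$ is at least two. We write $G=\varprojlim G_n$ and $\rho_\ell:P\to G(\Q_\ell)$ for the limit of the $\ell$-components.

\begin{theorem}\label{t34}
Let $Y_0$ be a smooth connected variety over $\F_p$ or its generic point, and let $S$ be $\{p\}$ or $\{p,p'\}$. There is a tower for $(\Pi,S)$ with $G\otimes\oQ=\hPi$ such that for every $\ell\notin S$ the map $\rho_\ell$ induces an isomorphism $\hPi_\ell\cong G\otimes\Q_\ell$, which along each $\iota$ is the one in {\bf (A)}. For $S=\{p,p'\}$ the tower can be chosen of higher rank.
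\end{theorem}

\begin{proof}
First let $Y_0$ be a variety and fix a block $\beta$. The $\Q$-simple factors of a $\Q$-form correspond to the $\Gamma$-orbits in $\beta$. These orbits all have the same size $d$. Call $\beta$ {\it small} if $d=1$ and the factors have type $A_1$ or $A_2$.

We prescribe a form over $\Q_v$ for every place $v\neq p$. At infinity we take $G_\infty$ from Proposition \ref{t32}. At $\ell$ we take $G_\ell$, except if $\ell=p'\in S$ and $\beta$ is small. In that case we take a form with quasi-split identity component, which is obtained as follows. Set $k=\Q_{p'}$ and start from $G_{p'}$. By Kneser's theorem (\cite{PR}, \S\,6.4) we have
\[
H^1(k,H^{\ad})=H^2(k,Z)\quad\text{and}\quad H^1(k,\oH)=H^2(k,Z^Q)\;.
\]
The unique class $a\in H^2(k,Z)$ which defines the quasi-split inner form is fixed by all $k$-automorphisms of $H$. In particular it is fixed by $\rho_{p'}(\Pi)$, and hence by $Q$. As a $Q$-module, $Z$ is induced from the centre $Z_1$ of one factor. This has order $2$ or $3$, and the stabiliser of the factor acts on it by $\pm1$. The groups $H^2(k,Z^Q)$ and $H^2(k,Z)^Q$ are both equal to $H^2(k,Z_1)$ if this action is trivial, and both zero otherwise. So $a$ comes from $H^1(k,\oH)$, and we twist $G_{p'}$ by that class.

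Choose a $\Q$-form by Proposition \ref{t32}. The prescribed local forms are its twists by classes in $H^1(\Q_v,\oH)$, and almost all these classes are trivial by Proposition \ref{t33}. The map
\[
H^1(\Q,\oH)\longrightarrow\bigoplus_{v\neq p}H^1(\Q_v,\oH)
\]
is surjective. Indeed, by \cite{Ko}, Theorem 1.2 and Proposition 2.6, the image of $H^1(\Q,\oH)$ in the sum over all places is the kernel of a sum map to the coinvariants $\pi_1(\oH)_\Gamma$. The summand at $p$ is the group of coinvariants under a decomposition group, and it maps onto $\pi_1(\oH)_\Gamma$. Hence there is a $\Q$-form $G^\beta$ with the prescribed localisations.

The components of $G^\beta$ are torsors under a simply connected group and have real points. By the Hasse principle (\cite{PR}, Theorem 6.6) they have rational points. Every $\Q$-simple factor is over $\R$ a product of $d$ quasi-split groups. So its real rank is positive, and at least two unless $\beta$ is small. If $\beta$ is small and $p'\in S$, the factor is also isotropic over $\Q_{p'}$. For $\ell\notin S$ choose isomorphisms of forms $G_\ell\cong G^\beta\otimes\Q_\ell$, using Proposition \ref{t33} for almost all $\ell$. Then the $\rho_\ell$ give a continuous homomorphism $\Pi\to G^\beta(\A^S)$.

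Enumerate the blocks. Choose a cofinal sequence of finite quotients $Q_n$ of $\Pi$ such that $Q_n$ dominates $Q_\beta$ for the first $n$ blocks. Let $G_n$ be the fibre product over $Q_n$ of the groups $G^\beta\times_{Q_\beta}Q_n$ for these blocks. By \eqref{eq:5} and its $\ell$-adic analogue this tower has the required properties.

For the generic point choose a cofinal decreasing sequence of dense open subsets. By the remarks after Proposition \ref{t21}, the blocks of one member of the sequence remain blocks of the later ones. We construct $G^\beta$ on the first member on which $\beta$ occurs and conclude as before.
\end{proof}

\section{Compact spaces attached to towers}\label{sec:4}
For a group $\Delta$ we write $\hat\Delta$ for the pro-finite completion and $\Delta^{\alg}_K$ for the pro-algebraic completion over $K$. Let $(X,x)$ be the limit of a sequence of pointed finite connected $CW$-complexes $X_n$ with fundamental groups $\Delta_n$. It is compact, connected and metrisable, and it has dimension at most two if the $X_n$ do. By \cite{D}, Theorems 3.6, 4.1 and 4.3, we have
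\begin{equation}\label{eq:6}
\pi_K(X,x)=\varprojlim(\Delta_n)^{\alg}_K\quad\text{and}\quad\pi_1^{\et}(X,x)=\varprojlim\hat\Delta_n\;.
\end{equation}
Consider a representation $\Delta_n\to\GL(V)$ with relatively compact image over a finite extension of $\Q_\ell$. It preserves a lattice and extends continuously to $\hat\Delta_n$. Hence the corresponding local system on $X$ is integral, and its completion is
\begin{equation}\label{eq:7}
\pi_1^{\et}(X,x)\longrightarrow\hat\Delta_n\longrightarrow\GL(V)\;.
\end{equation}
We will also use that a finitely presented group is the fundamental group of a finite $2$-complex, and that any homomorphism from it to the fundamental group of a space is induced by a pointed map from this complex.

\begin{prop}\label{t41}
Given a tower for $(P,S)$, there are compact subgroups $M_n\subset G_n(\A^S)$, containing $\rho_n(P)$ and mapping to each other, with the following properties.\\
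a) The maps $\rho_n$ identify $P$ with $\varprojlim M_n$.\\
b) The group $\Lambda_n=G_n(\Q)\cap M_n$ is dense in $M_n$ and Zariski dense in $G_n$. It is finitely presented, and $\Lambda_n\cap H_n(\Q)$ is an $S$-arithmetic subgroup of $H_n$.
\end{prop}

\begin{proof}
Since $\rho_n(P)$ is compact, it normalises arbitrarily small compact open subgroups $K_n$ of $H_n(\A^S)$. Choose them so that $K_{n+1}$ maps into $K_n$, and so that for every $m$ the images of the $K_n$ in $K_m$ shrink to $1$. Set $M_n=\rho_n(P)K_n$. An element of $\varprojlim M_n$ has the form $(\rho_n(\sigma_n)k_n)$. By (T2) the $\sigma_n$ converge to some $\sigma\in P$, and the element equals $(\rho_n(\sigma))$. This gives a).

By (T1) and (T2), $M_n$ is an open subgroup of $G_n(\Q)H_n(\A^S)$. By (T3) and strong approximation (\cite{PR}, Theorem 7.12), $G_n(\Q)$ is dense in this group. Hence $\Lambda_n$ is dense in $M_n$, and therefore Zariski dense in $G_n$. The group $M_n\cap H_n(\A^S)$ is compact and open in $H_n(\A^S)$, so $\Lambda_n\cap H_n(\Q)$ is $S$-arithmetic. Such groups are finitely presented, \cite{PR}, Theorem 5.11.
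\end{proof}

\begin{prop}\label{t42}
Assume that the tower has higher rank. Let $\Delta\to\Lambda_n$ be a homomorphism with finite kernel, whose image has finite index and maps onto $Q_n$. Then for every field $K$ of characteristic zero we have
\[
\Delta^{\alg}_K=(G_n\otimes K)\times_{Q_n}\hat\Delta\;.
\]
\end{prop}

\begin{proof}
The Zariski closure of the image of any subgroup of finite index in $\Delta$ contains $H_n$. So $\Delta$ is Zariski dense in the right hand side. It remains to show that every representation $r$ of $\Delta$ over $K$ extends to that group.

The group $r(\Delta)$ is finitely generated and linear, hence residually finite. So on a subgroup of finite index, $r$ factors through the image of that subgroup in $\Lambda_n$. Now we use Margulis superrigidity, \cite{M}, Chapter VIII, Theorem B. It says that a representation in characteristic zero of an $S$-arithmetic subgroup of a simply connected $\Q$-simple group of $S$-rank at least two agrees with an algebraic representation on a subgroup of finite index. We apply it to each $\Q$-simple factor of $H_n$. The resulting representations commute, by Zariski density. Thus $r$ agrees with a representation $r'$ of $H_n\otimes K$ on a normal subgroup $\Delta'$ of finite index which maps to $H_n(\Q)$. Then $r$ embeds into the representation induced from $r'|_{\Delta'}$. This is the restriction to $\Delta$ of the representation of $(G_n\otimes K)\times_{Q_n}\Delta/\Delta'$ induced from $r'$.
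\end{proof}

\begin{theorem}\label{t43}
Consider a tower of higher rank for $(P,S)$ and assume that $P$ has cohomological dimension at most one. Then there is a pointed compact connected metrisable space $(X,x)$ of dimension at most two with the following properties.\\
a) We have $\pi_K(X,x)=G\otimes K$ for every field $K$ of characteristic zero. In particular $\pi_1^{\et}(X,x)=P$.\\
b) We have $H^i(X,A)=H^i(P,A)$ for all finite $P$-modules $A$ and all $i$.\\
c) Let $\ell\notin S$ and let $V$ be a representation of $G$ over a finite extension of $\Q_\ell$. The corresponding local system is integral, and its completion is $V\circ\rho_\ell$.\\
d) Every local system over a number field $E$ contains a local system of $\Oh_E[1/S]$-lattices.
\end{theorem}

\begin{proof}
We first construct pointed finite connected $2$-complexes $B_n$ and maps $B_{n+1}\to B_n$, together with compatible surjections $\Theta_n=\pi_1(B_n)\to\Lambda_n$ with finite kernels, such that the following holds.

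\medskip
$(\ast)$ For every finite local system $A$ on $B_m$, every class in $H^2(B_m,A)$ vanishes on $B_n$ for large $n$.

\medskip
Let $B_1$ have fundamental group $\Lambda_1$. On each complex there are only countably many pairs of a finite local system and a class, and we enumerate them. Suppose that $B_1,\ldots,B_n$ are given. The group $\Theta_n\times_{\Lambda_n}\Lambda_{n+1}$ is an extension of $\Lambda_{n+1}$ by a finite group, so it is finitely presented. Realise its projection to $\Theta_n$ by a map $B\to B_n$ of finite $2$-complexes. Pull back to $B$ the first $n$ classes on each of $B_1,\ldots,B_n$, and view them as a single class $\alpha\in H^2(B,A)$ with $A$ finite. Let $B'\to B$ be the fibration with fibre $K(A,1)$ and twisted $k$-invariant $\alpha$. Then $\alpha$ vanishes on $B'$, and $\pi_1(B')\to\pi_1(B)$ is surjective with finite kernel. Choose a finite $2$-complex $B_{n+1}$ with a map to $B'$ which is an isomorphism on fundamental groups. This completes the induction.

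By Proposition \ref{t41} the maps $\hat\Theta_n\to M_n$ are surjective. Hence so is
\begin{equation}\label{eq:8}
\varprojlim\hat\Theta_n\longrightarrow\varprojlim M_n=P\;.
\end{equation}
A pro-finite group of cohomological dimension at most one is projective, so \eqref{eq:8} has a continuous homomorphic section $s=(s_n)$. For each $m$ choose a decreasing sequence of open subgroups $U_{m,n}$ of $\hat\Theta_m$ with intersection $s_m(P)$. Let $U_n\subset\hat\Theta_n$ be the intersection of the inverse images of $U_{1,n},\ldots,U_{n,n}$. Then $U_{n+1}$ maps into $U_n$, and $\varprojlim U_n=s(P)$. Let $X_n\to B_n$ be the pointed finite covering defined by $U_n$, and set $X=\varprojlim X_n$.

The group $\Delta_n=\pi_1(X_n)$ has pro-finite completion $U_n$. It maps onto $Q_n$, because $U_n$ contains $s_n(P)$. By \eqref{eq:6} and Proposition \ref{t42} we find
\[
\pi_K(X,x)=\varprojlim\,\big((G_n\otimes K)\times_{Q_n}U_n\big)=(G\otimes K)\times_P s(P)=G\otimes K\;.
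\]
This proves a).

For b), the case $i\le1$ follows from $\pi_1^{\et}(X,x)=P$. For $i\geq 2$ we have to show that $H^i(X,A)=0$. By continuity of sheaf cohomology this group is $\varinjlim H^i(X_n,A)$, so only $i=2$ needs an argument. Let $f:X_m\to B_m$ be the covering map. A class in $H^2(X_m,A)=H^2(B_m,f_*A)$ vanishes on $X_m\times_{B_m}B_n$ for large $n$, by $(\ast)$. The map $X_n\to X_m$ factors through this space, so the class vanishes on $X_n$.

For c) note that $V$ factors through some $G_n$. The monodromy of the local system on $X_n$ is given by $\Delta_n\to\Lambda_n\subset M_n$, and $M_n$ is compact. The composition of $s_n:P\to U_n$ with $U_n\to M_n$ is $\rho_n$. So c) follows from \eqref{eq:7}. The compactness of $M_n$ in $G_n(\A^S)$ also gives d).
\end{proof}

\section{Realisation of the motivic Galois group}\label{sec:5}

\begin{theorem}\label{t51}
Let $Y$ be a smooth connected affine curve over $\oF_p$ or its generic point, and let $p'\neq p$ be a prime. There are a pointed compact connected metrisable space $(X,x)$ of dimension at most two and an isomorphism $\pi_1^{\et}(X,x)=\pi_1^{\et}(Y)$ with the following properties.\\
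1) We have $H^i(X,A)=H^i_{\et}(Y,A)$ for all finite local systems $A$ and all $i$.\\
2) For $\ell\neq p,p'$ every object of $\uLoc_{\Q_\ell}(X)$ is integral, and completion is an equivalence of $\otimes$-categories $\uLoc_{\Q_\ell}(X)\to\uM_\ell(Y)$.\\
3) We have $\pi_K(X,x)=\pi_{\Q}(X,x)\otimes K$ for every field $K$ of characteristic zero, and there is an isomorphism
\[
\pi_{\oQ}(X,x)\cong\hPi^g\;.
\]
The local system attached to a representation $V$ of $\hPi^g$ is defined over $\Oh_E[1/pp']$ for a number field $E$. Its completion along $\iota$ is $V_\iota$ for all $\ell\neq p,p'$ and all $\iota$.
\end{theorem}

\begin{proof}
Choose a model $Y_0$ of $Y$ over a finite field, so that $\pi_1^{\et}(Y)=\Pi^g$. Take the tower of higher rank for $(\Pi,\{p,p'\})$ from Theorem \ref{t34}. Replacing $G_n$ by the union of the components in the image of $\Pi^g$, we obtain a tower of higher rank for $(\Pi^g,\{p,p'\})$. Its limit becomes $\hPi^g$ over $\oQ$ and $\hPi^g_\ell$ over $\Q_\ell$ for $\ell\neq p,p'$.

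For finite $A$ and $i\ge2$ we have $H^i_{\et}(Y,A)=0$, since $Y$ is an affine curve over an algebraically closed field or a limit of such curves. The group $H^2(\Pi^g,A)$ injects into $H^2_{\et}(Y,A)$. So $\Pi^g$ has cohomological dimension at most one, and $H^i(\Pi^g,A)=H^i_{\et}(Y,A)$ for all $i$. Now Theorem \ref{t43} applies. Its part b) gives 1), its parts a) and c) together with Proposition \ref{t21} give 2), and its parts a), c) and d) give 3).
\end{proof}

\begin{rem}
Every representation of $\hPi^g$ extends to an open subgroup of $\hPi$ containing $\hPi^g$. Hence the completions of any object of $\uLoc_{\oQ}(X)$ descend to a compatible system on a model of $Y$ over a finite field.
\end{rem}

If the fundamental group is not projective, the section of \eqref{eq:8} is not available. We can avoid it by enlarging the tower until the congruence subgroup property is known.

\begin{theorem}\label{t52}
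Let $Y_0$ be a smooth connected variety over $\F_p$ or its generic point. There are a pointed compact connected metrisable space $(X,x)$ of dimension at most two, an isomorphism $\pi_1^{\et}(X,x)=\Pi$, and a faithfully flat morphism
\[
\pi_{\oQ}(X,x)\twoheadrightarrow\hPi^{\mot}
\]
inducing this isomorphism on components, with the following property. For every representation $V$ of $\hPi^{\mot}$, every $\ell\neq p$ and every $\iota$, the local system attached to $V$ is integral along $\iota$, and its completion is $V_\iota$.
\end{theorem}

\begin{proof}
Take $S=\{p\}$ and the groups $G^\beta$ and $G_n$ from the proof of Theorem \ref{t34}. We may assume that $\deg$ modulo $n!$ factors through $Q_n$. For each block choose a number field $E\subset\oQ$ which splits the identity component of $G^\beta$. Let $G'^\beta$ be the inverse image of the diagonal copy of $Q_\beta$ under
\[
\Res_{E/\Q}(G^\beta\otimes E)\longrightarrow\Res_{E/\Q}Q_\beta\;.
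\]
It contains $G^\beta$ diagonally, and over $\oQ$ the inclusion $E\subset\oQ$ defines a retraction $\varepsilon:G'^\beta\to G^\beta$. Forming fibre products as before we get a tower $(G'_n,\rho_n)$ for $(\Pi,S)$, with retractions $\varepsilon:G'_n\to G_n$ over $\oQ$. Let $M_n$ and $\Lambda_n$ be as in Proposition \ref{t41} for this tower.

The group $\Lambda_n$ is commensurable with a product of groups of $\Oh_E[1/p]$-points of split simply connected almost simple groups. These have trivial congruence kernel, \cite{BMS}, \cite{S}, \cite{Ma}. Hence $\hat\Lambda_n=M_n$. Consider the finitely presented groups
\[
\Delta_n=\{(\gamma,k)\in\Lambda_n\times\Z\mid\deg\gamma\equiv k\bmod n!\}\;.
\]
Realise the maps $\Delta_{n+1}\to\Delta_n$ by maps of finite $2$-complexes, and let $X$ be the limit. We have $\hat\Delta_n=M_n\times_{\Z/n!}\hZ$, so \eqref{eq:6} gives
\[
\pi_1^{\et}(X,x)=\Pi\times_{\hZ}\hZ=\Pi\;.
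\]
The homomorphism $\Z\to D(\oQ)$ sending $k$ to $(\alpha\mapsto\alpha^k)$ has Zariski dense image, and so has $\varepsilon:\Lambda_n\to G_n(\oQ)$. Hence $\Delta_n$ maps with Zariski dense image to $(G_n\otimes\oQ)\times_{\Z/n!}D$. In the limit we obtain the morphism of the theorem.

Every irreducible representation of $\hPi^{\mot}$ is a direct summand of some $W\otimes\alpha$, where $W$ is a representation of a group $G_n\otimes\oQ$ and $\alpha$ is a $p$-Weil number. Since $\iota(\alpha)$ is a unit, the action of $\Delta_n$ on $(W\otimes\alpha)\otimes_\iota\oQ_\ell$ extends continuously to $M_n\times\hZ$. The group $\Pi$ maps to $M_n\times\hZ$ by $(\rho_n,\deg)$, and $\varepsilon$ is the identity on $G_n$. So by \eqref{eq:7} the completion is $W_\iota\otimes\iota(\alpha)^{\deg}$.
\end{proof}

\begin{rem}
Let $F$ be a global function field. Combining the theorem with \cite{L}, we see that the cuspidal automorphic representations of $\GL_r$ over $F$ with central character of finite order give pairwise non-isomorphic irreducible complex local systems of rank $r$ on one compact space, whose \'etale fundamental group is the absolute Galois group of $F$.
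\end{rem}

\section{Obstructions}\label{sec:6}
In this section $(X,x)$ is any pointed compact connected Hausdorff space.

\begin{prop}\label{t61}
If $\pi_{\C}(X,x)$ has a character of infinite order, or a non-trivial homomorphism to $\mathbb{G}_a$, then it has uncountably many characters.
\end{prop}

\begin{proof}
By \cite{D}, Proposition 4.4, the homomorphisms to $\mathbb{G}_m$ and $\mathbb{G}_a$ form the groups $H^1(X,\C^\times)$ and $H^1(X,\C)$. For compact $X$ and any abelian group $B$ there is an exact sequence
\[
0\longrightarrow H^1(X,\Z)\otimes B\longrightarrow H^1(X,B)\longrightarrow\mathrm{Tor}(H^2(X,\Z),B)\longrightarrow0\;.
\]
So either assumption implies $H^1(X,\Z)\neq0$. This group is torsion-free, hence $H^1(X,\Z)\otimes\C^\times$ is uncountable.
\end{proof}

The group $\hPi^{\mot}$ has only countably many characters, and the Tate twist is a character of infinite order. Hence $\hPi^{\mot}\otimes\C$ is not of the form $\pi_{\C}(X,x)$, and the constant motives have to be left out in Theorem \ref{t51}. For the same reason one cannot add the Kummer motives to $\uM_\ell(Y)$ without creating local systems of rank one which are not motivic.

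Theorem \ref{t52} realises the Tate motive at all $\ell\neq p$ by one local system. Over number fields this is impossible.

\begin{prop}\label{t62}
Let $F$ be a number field and assume that $\pi_1^{\et}(X,x)=\Gal(\overline{F}/F)$. Let $\ell\neq\ell'$ be odd primes such that $F$ embeds into $\Q_\ell$, and let $\iota,\iota'$ be embeddings of $\oQ$ into $\oQ_\ell$ and $\oQ_{\ell'}$. Then no local system in $\uLoc_{\oQ}(X)$ is integral along $\iota$ and $\iota'$ with completions the $\ell$-adic and the $\ell'$-adic cyclotomic character.
\end{prop}

\begin{proof}
Suppose that such a local system exists. Let $R\subset\oQ$ be the ring of elements which are integral along $\iota$ and $\iota'$. The two valuations give an exact sequence $1\to R^\times\to\oQ^\times\to\Q^2\to0$. By integrality the class of the local system comes from a class $e\in H^1(X,R^\times)$. Its reductions with values in $\oF_\ell^\times$ and $\oF_{\ell'}^\times$ are the cyclotomic characters $\chi$ and $\chi'$ modulo $\ell$ and $\ell'$.

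On each of the groups $R^\times$, $\oF_\ell^\times$ and $\oF_{\ell'}^\times$, squaring is surjective with kernel $\pm1$. Let $\delta$ denote the corresponding connecting maps. Then $\delta(\chi)$ and $\delta(\chi')$ in $H^2(F,\pm1)$ both pull back to $\delta(e)\in H^2(X,\pm1)$. The pullback is injective by the Cartan--Leray spectral sequence, since the limit of the pointed connected finite coverings of $X$ has no first cohomology with coefficients $\pm1$. So $\delta(\chi)=\delta(\chi')$.

Now restrict to the Galois group of $\Q_\ell$. There $\chi'$ is unramified and hence a square. On the other hand $\chi$ corresponds under local class field theory to a character of $\Q_\ell^\times$ which is non-trivial on $-1$. So $\chi$ is not a square, a contradiction.
\end{proof}

Some questions remain open.

The prime $p'$ is used only to raise the rank of the small blocks. Can it be dispensed with? This depends on the shape of our forms at $p$, which we do not control. It should be compared with the reciprocity conjectures in \cite{Dr}, Appendix E.

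For arbitrary $Y_0$, the groups $\Lambda_n$ of the tower of higher rank in Theorem \ref{t34} give a compact space with
\[
\pi_{\oQ}(X,x)=\hPi\times_\Pi\varprojlim\hat\Lambda_n\;,
\]
by \eqref{eq:6} and Proposition \ref{t42}. Its identity component is exactly $\hPi^0$. When does $\varprojlim\hat\Lambda_n\to\Pi$ split? A splitting would realise $\hPi$ itself. The question involves the congruence subgroup problem for anisotropic groups, and the factors of $H_n$ which are anisotropic over $\Q_p$.

Finally, one would like a functorial construction of the space in Theorem \ref{t51} directly from $Y$, in the way that $X_F$ is obtained from the rational Witt vectors of $F$. Such a construction might also show what to do for $\Q(\mu_\infty)$, where Proposition \ref{t62} gives no obstruction.

\begin{thebibliography}{BLMM}
\bibitem[BLMM]{BLMM} H. Bass, A. Lubotzky, A. R. Magid, S. Mozes, The proalgebraic completion of rigid groups. Geom. Dedicata 95 (2002).
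\bibitem[BMS]{BMS} H. Bass, J. Milnor, J.-P. Serre, Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$. Publ. Math. IH\'ES 33 (1967).
\bibitem[BGP]{BGP} G. B\"ockle, W. Gajda, S. Petersen, On the semisimplicity of reductions and adelic openness for $E$-rational compatible systems over global function fields. Trans. Amer. Math. Soc. 372 (2019).
\bibitem[Bo]{Bo} M. Borovoi, Abelianization of the second nonabelian Galois cohomology. Duke Math. J. 72 (1993).
\bibitem[C]{C} C. Chin, Independence of $\ell$ of monodromy groups. J. Amer. Math. Soc. 17 (2004).
\bibitem[De1]{De1} P. Deligne, La conjecture de Weil II. Publ. Math. IH\'ES 52 (1980).
\bibitem[De2]{De2} P. Deligne, Finitude de l'extension de $\Q$ engendr\'ee par des traces de Frobenius, en caract\'eristique finie. Mosc. Math. J. 12 (2012).
\bibitem[D]{D} C. Deninger, A pro-algebraic fundamental group for topological spaces. arXiv:2005.13893.
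\bibitem[DW]{DW} C. Deninger, M. Wibmer, On the proalgebraic fundamental group of topological spaces and amalgamated products of affine group schemes. arXiv:2306.03296.
\bibitem[Dr]{Dr} V. Drinfeld, On the pro-semisimple completion of the fundamental group of a smooth variety over a finite field. Adv. Math. 327 (2018); arXiv:1509.06059.
\bibitem[EK]{EK} H. Esnault, M. Kerz, A finiteness theorem for Galois representations of function fields over finite fields (after Deligne). Acta Math. Vietnam. 37 (2012).
\bibitem[H]{H} C. Y. Hui, On the rationality of algebraic monodromy groups of compatible systems. arXiv:1805.08383.
\bibitem[Ko]{Ko} R. E. Kottwitz, Stable trace formula: elliptic singular terms. Math. Ann. 275 (1986).
\bibitem[KS]{KS} R. A. Kucharczyk, P. Scholze, Topological realisations of absolute Galois groups. In: Cohomology of arithmetic groups, Springer 2018; arXiv:1609.04717.
\bibitem[L]{L} L. Lafforgue, Chtoucas de Drinfeld et correspondance de Langlands. Invent. Math. 147 (2002).
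\bibitem[La]{La} M. Larsen, Maximality of Galois actions for compatible systems. Duke Math. J. 80 (1995).
\bibitem[M]{M} G. A. Margulis, Discrete subgroups of semisimple Lie groups. Springer 1991.
\bibitem[Ma]{Ma} H. Matsumoto, Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es. Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969).
\bibitem[PR]{PR} V. Platonov, A. Rapinchuk, Algebraic groups and number theory. Academic Press 1994.
\bibitem[S]{S} J.-P. Serre, Le probl\`eme des groupes de congruence pour $SL_2$. Ann. of Math. 92 (1970).
\bibitem[T]{T} J. Tits, Reductive groups over local fields. Proc. Sympos. Pure Math. 33, part 1 (1979).
\end{thebibliography}

\end{document}
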